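\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\oG}{\overline G}
\newcommand{\oX}{\overline X}
\newcommand{\od}{\bar d}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of Hull's small cancellation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hull's small cancellation theorem for acylindrically hyperbolic groups. The argument takes place in the given Cayley graph and its quotient, and it is based on nearest point projections to axes. It uses no analysis of van Kampen diagrams, hyperbolically embedded subgroups, Dehn filling, cone-offs or projection complexes. It also shows that the generating set need not be enlarged in the quotient.
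\end{abstract}

\tableofcontents

\section{Introduction}

Small cancellation over hyperbolic groups was proposed by Gromov \cite{Gro} and worked out by Olshanskii \cite{Ols} and Delzant \cite{Del}. In Olshanskii's form, it produces quotients in which prescribed elements fall into a prescribed subgroup, while a large ball survives and no new torsion appears. Osin extended this to relatively hyperbolic groups \cite{Osi10}, and Hull extended it to acylindrically hyperbolic groups \cite{Hull}. Our purpose is to derive Hull's theorem from elementary hyperbolic geometry.

\begin{defn}
An isometric action on a metric space is \emph{acylindrical} if for each $\e>0$ there are $R$ and $N_0$ such that, for any two points at distance at least $R$, at most $N_0$ group elements move both points by at most $\e$. An action on a hyperbolic space is \emph{non-elementary} if it has more than two limit points. A group is \emph{acylindrically hyperbolic} if it has an action on a hyperbolic space with both properties.
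\end{defn}

We write $\Gamma(G,\A)$ for the Cayley graph of $G$ with respect to a possibly infinite generating set $\A$, and $B_\A(N)$ for its ball of radius $N$ about $1$.

\begin{defn}
Suppose that $\Gamma(G,\A)$ is hyperbolic and $G$ acts on it acylindrically. A subgroup $S\le G$ is \emph{suitable with respect to $\A$} if its action on $\Gamma(G,\A)$ is non-elementary and it normalizes no non-trivial finite subgroup of $G$.
\end{defn}

\begin{thm}[{Hull \cite[Theorem 7.1]{Hull}}]\label{main}
Let $S\le G$ be suitable with respect to $\A$, let $t_1,\dots,t_m\in G$, and let $N\in\N$. Then there is an epimorphism $\gamma\colon G\to\oG$ such that:
\begin{enumerate}
\item[(a)] $\oG$ is acylindrically hyperbolic.
\item[(b)] $\gamma$ is injective on $B_\A(N)$.
\item[(c)] $\gamma(t_1),\dots,\gamma(t_m)\in\gamma(S)$.
\item[(d)] $\gamma(S)$ is suitable with respect to $\gamma(\A)$.
\item[(e)] Each element of $\oG$ has a preimage of the same order.
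\end{enumerate}
\end{thm}

Part (d) is slightly stronger than in \cite{Hull}, where $\gamma(S)$ is suitable with respect to some set containing $\gamma(\A)$. For instance, if $\A$ is finite, it shows at once that $\oG$ is a hyperbolic group.

Hull's proof relies on the theory of hyperbolically embedded subgroups \cite{DGO}, on the diagram arguments of \cite{Osi10}, and on Osin's construction of acylindrical actions \cite[Theorem 5.4]{Osi16}. Fournier-Facio and Sun \cite{FS} prove a refinement by combining this approach with Dehn filling. A second approach to small cancellation quotients goes through rotating families on cone-offs \cite{DGO} or spinning families on projection complexes \cite{CMM,CM}. It is applied to random quotients of acylindrically hyperbolic groups in \cite{ABMNR}.

The proof below needs neither theory. Besides textbook facts about hyperbolic spaces, it quotes three results: the classification of acylindrical actions, the existence of the elementary closure of a loxodromic element, and B.~H.~Neumann's lemma on coverings by cosets.

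The main step is a version of Greendlinger's lemma (Theorem \ref{green}). Statements of this kind are known \cite{Del,DGO,CM}, and Choi and Talbott \cite{CT} recently proved one of the same form directly in the hyperbolic space, using what they call tight conjugates of the relators. We use the \emph{windmill} method of Dahmani, Guirardel and Osin \cite{DGO}, which follows ideas of Gromov. Its closest versions are those of Dahmani \cite{Dah}, who measures the convexity of a windmill by projections, and of \cite{CMM,BDDKPS}. The simplification here is that a windmill is just a subset of $G$ with small projection to every axis not yet used. If all axes on which the projection exceeds a fixed threshold are added \emph{at the same time}, then this bound does not deteriorate, and the Behrstock inequality \cite{Beh,BBF} is enough to see this.

The properties of the quotient are then obtained by lifting paths and quadrilaterals, in the spirit of \cite{CM,ABMNR}. As in \cite{Ols,Osi10,Hull}, the relator is a word with long powers of different lengths. Neumann's lemma lets us build it from a single arbitrary loxodromic element of $S$, so no structure theory of suitable subgroups is required.

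Section \ref{s:prelim} lists the background. Section \ref{s:wind} proves Greendlinger's lemma, and Section \ref{s:quot} applies it to the quotient by one relator. The relator is constructed in Section \ref{s:word}, and Theorem \ref{main} is deduced in Section \ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation.}
Throughout, $X=\Gamma(G,\A)$ is a Cayley graph whose geodesic triangles are $\delta$-slim, for an integer $\delta\ge1$, and $G$ acts on $X$ acylindrically. Its metric is $d$, and $|g|=d(1,g)$. Points are vertices and paths are edge paths; we often identify a path with its set of vertices. A path is an \emph{$L$-local geodesic} if its subpaths of length at most $L$ are geodesics. A $100\delta$-local geodesic is called \emph{straight}.

\paragraph{Hyperbolic geometry.}
We use the Morse lemma \cite[III.H.1.7]{BH} and the following standard facts.
\begin{enumerate}
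\item[(H1)] Straight paths are quasi-geodesics, with constants depending only on $\delta$. A finite straight path lies within $2\delta$ of any geodesic with the same endpoints, and that geodesic lies within $3\delta$ of it \cite[III.H.1.13]{BH}. Hence a straight path of positive length is not closed, and for $L\ge100\delta$ the ends of an $L$-local geodesic of length at least $L$ are at least $L-2\delta$ apart.
\item[(H2)] A broken geodesic whose Gromov products at the corners are at most $C$, and whose sides are long enough in terms of $C$ and $\delta$, is a quasi-geodesic with constants depending only on $C$ and $\delta$ \cite[Ch.~3, Theorem 1.4]{CDP}.
\item[(H3)] An isometry that moves both ends of a geodesic by at most $\e$ moves each of its points by at most $3\e+4\delta$. This holds because quadrilaterals are $2\delta$-slim.
\item[(H4)] A Cayley graph is hyperbolic if, for some $L$, every closed path of positive length has a non-geodesic subpath of length at most $L$. Indeed, shortening such subpaths fills a loop of length $n$ with at most $n$ loops of length less than $2L$, so \cite[III.H.2.9]{BH} applies.
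\end{enumerate}

\begin{lem}\label{proj}
There is a constant $\kappa=\kappa(\delta)\ge400\delta$ with the following property. Let $Y\colon\Z\to X$ be an $L$-local geodesic, where $L\ge100\delta$. Let $Y(i)$ and $Y(j)$ be points of $Y$ nearest to $x$ and $y$, and suppose that $|i-j|>\kappa$. Then:
\begin{enumerate}
\item[(a)] $d(x,y)\ge d(x,Y)+\min\{|i-j|,L\}+d(y,Y)-\kappa$.
\item[(b)] Every straight path from $x$ to $y$ has a subpath whose ends are within $\kappa$ of $Y(i)$ and $Y(j)$, and which is at Hausdorff distance at most $\kappa$ from the segment of $Y$ between these points.
\end{enumerate}
\end{lem}

\begin{proof}
By (H1), $Y$ is a uniformly quasi-convex quasi-geodesic, and $d(Y(i),Y(j))\ge\min\{|i-j|,L\}-2\delta$. The projection inequality for quasi-convex sets \cite[Ch.~10, Proposition 2.1]{CDP} gives $C=C(\delta)$ such that, if $d(Y(i),Y(j))>C$, the broken geodesic through $x,Y(i),Y(j),y$ has length at most $d(x,y)+C$. This gives (a), and (b) follows from the Morse lemma.
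\end{proof}

For $g\in G$ put $\ell(g)=\min_{x}d(x,gx)$. Suppose that $\ell(g)\ge100\delta$ and that $x$ attains the minimum. The $\langle g\rangle$-translates of a geodesic $[x,gx]$ form a path $P\colon\Z\to X$ with $P(i+\ell(g))=gP(i)$. By minimality it is an $\ell(g)$-local geodesic. We call it an \emph{axis} of $g$.

\paragraph{Acylindrical actions.}
An element $a$ is \emph{loxodromic} if $k\mapsto a^k$ is a quasi-geodesic. By the Morse lemma, $|a^k|$ is then additive in $k\ge0$ up to a bounded error. So $|a^k|$ differs by a bounded amount from $|k|\tau$, for some $\tau=\tau(a)>0$.

\begin{thm}[{\cite[Theorem 1.1]{Osi16}}]\label{class}
An acylindrical action on a hyperbolic space is non-elementary if and only if the group contains a loxodromic element and is not virtually cyclic.
\end{thm}

\begin{lem}[{\cite[Lemma 6.5, Corollary 6.6]{DGO}}]\label{elem}
Let $a\in G$ be loxodromic. The elements $g$ such that $ga^ig^{-1}=a^j$ for some $i,j\ne0$ form a subgroup $E(a)$, in which $\langle a\rangle$ has finite index. The elements that commute with some non-trivial power of $a$ form a subgroup $E^+(a)\le E(a)$, which is the centralizer of one such power.
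\end{lem}

The next lemma is a standard argument from \cite[Proposition 6]{BF}.

\begin{lem}\label{overlap}
Let $a$ be loxodromic. For every $D$ there is $C$ such that, if $d(u,v)\le D$, $d(ua^i,va^j)\le D$ and $|i|\ge C$, then $u^{-1}v\in E(a)$. If also $ij>0$, then $u^{-1}v\in E^+(a)$.
\end{lem}

\begin{proof}
We may assume that $u=1$ and $i>0$. Let $b=va^{\pm1}v^{-1}$, with the sign of $j$. By the Morse lemma and the estimate for $|a^k|$, there is $D'$, depending only on $a$, $\delta$ and $D$, such that $d(a^k,b^k)\le D'$ for $0\le k\le i$. For $k,l\ge0$ with $k+l\le i$ we get
\[
d(a^{-k}b^ka^l,a^l)\le d(b^ka^l,b^{k+l})+d(b^{k+l},a^{k+l})\le2D'.
\]
Let $R,N_0$ be the acylindricity constants for $2D'$. If $i$ is large enough, then $|a^{i-N_0}|\ge R$, and the elements $a^{-k}b^k$ with $0\le k\le N_0$ move both $1$ and $a^{i-N_0}$ by at most $2D'$. Two of them must coincide, so $a^k=b^k$ for some $k>0$.
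\end{proof}

\section{Windmills and Greendlinger's lemma}\label{s:wind}

Let $r\in G$ have $L=\ell(r)\ge10^4\kappa$, and put
\[
\theta=L/100,\qquad\text{so that }\kappa\le\theta/100.
\]
Let $P$ be an axis of $r$. Since $\langle r\rangle$ acts freely on $G$, we can choose $\pi\colon G\to\Z$ such that $P(\pi(x))$ is a point of $P$ nearest to $x$ and $\pi(rx)=\pi(x)+L$ for all $x$.

\begin{defn}\label{sc}
We call $r$ a \emph{small cancellation element} if $\diam\pi(gP)\le\theta/2$ for all $g\in G\setminus\langle r\rangle$.
\end{defn}

In this section and the next, $r$ is a small cancellation element and $K$ is its normal closure. Let $\Y$ be the set of translates of $P$. For each $Y\in\Y$ fix $g$ with $Y=gP$, and put
\[
Y(i)=gP(i),\qquad \pi_Y(x)=\pi(g^{-1}x),\qquad r_Y=grg^{-1}.
\]
By Definition \ref{sc}, the stabilizer of $Y$ is $\langle r_Y\rangle$. So another choice of $g$ leaves $r_Y$ unchanged and only adds a constant to $\pi_Y$. For non-empty sets or single points $U,V$ in $G$, write
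\[
d_Y(U)=\diam\pi_Y(U),\qquad d_Y(U,V)=d_Y(U\cup V).
\]
The triangle inequality holds for $d_Y$. Moreover $d_{gY}(gU)=d_Y(U)$ and $\pi_Y(r_Yx)=\pi_Y(x)+L$.

\begin{lem}\label{basic}
Let $Y,Z\in\Y$ be distinct and let $x,y\in G$.
\begin{enumerate}
\item[(a)] \emph{(Behrstock inequality.)} $d_Y(x,Z)\le\theta$ or $d_Z(x,Y)\le\theta$.
\item[(b)] If $d(x,y)\le1$, then $d_Y(x,y)\le\theta$.
\item[(c)] If $x$ and $y$ are each within $2\kappa$ of both $Y$ and $Z$, then $d(x,y)\le\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), say $d(x,Z)\le d(x,Y)$, and let $z\in Z$ be nearest to $x$. If $d_Y(x,z)>\kappa$, then Lemma \ref{proj}(a) gives $d(x,z)>d(x,Y)$, which is false. So $d_Y(x,Z)\le\kappa+\theta/2\le\theta$. Part (b) is immediate from Lemma \ref{proj}(a). In (c), $x$ and $y$ are within $2\kappa$ of points of $Z$, and these are within $4\kappa$ of their projections to $Y$. So $d(x,y)\le12\kappa+\theta/2\le\theta$.
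\end{proof}

Arguments like the next one are familiar from \cite{BBF,BDDKPS}.

\begin{lem}\label{chain}
Let $u,v\in G$ and $Y_1,\dots,Y_n\in\Y$, with consecutive $Y_i$ distinct. Put $Y_0=\{u\}$ and $Y_{n+1}=\{v\}$, and suppose that $d_{Y_i}(Y_{i-1},Y_{i+1})>4\theta$ for $1\le i\le n$. Then:
\begin{enumerate}
\item[(a)] $d_{Y_i}(u,v)\ge d_{Y_i}(Y_{i-1},Y_{i+1})-2\theta$ for $1\le i\le n$.
\item[(b)] If $Z\in\Y\setminus\{Y_1,\dots,Y_n\}$, then $d_Z(u,v)\le d_Z(Y_i,Y_{i+1})+2\theta$ for some $0\le i\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d_{Y_i}(u,Y_{i-1})\le\theta$ for $1\le i\le n$. This is trivial for $i=1$. If it holds for some $i<n$, then $d_{Y_i}(u,Y_{i+1})>3\theta$, and the Behrstock inequality gives it for $i+1$. Symmetrically, $d_{Y_i}(Y_{i+1},v)\le\theta$. This proves (a).

In particular $d_{Y_i}(u,v)>2\theta$, so $d_{Y_i}(u,Z)>\theta$ or $d_{Y_i}(v,Z)>\theta$. By the Behrstock inequality, $d_Z(u,Y_i)\le\theta$ or $d_Z(v,Y_i)\le\theta$. The first alternative also holds for $i=0$, and the second for $i=n+1$. So for some $i$ the first holds at $i$ and the second at $i+1$, which proves (b).
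\end{proof}

\begin{thm}[Greendlinger's lemma]\label{green}
For every $x\in G$ and $k\in K\setminus\{1\}$ there is $Y\in\Y$ with $d_Y(x,kx)\ge88\theta$.
\end{thm}

\begin{proof}
Fix $x$. A \emph{windmill} is a pair $(H,W)$, consisting of a subgroup $H\le K$ and an $H$-invariant set $W\subseteq G$ containing $x$, such that
\[
d_Y(W)\le8\theta\quad\text{whenever }r_Y\notin H.
\]
Given a windmill, put
\[
\mathcal N=\{Y\in\Y\mid r_Y\notin H,\ d_Y(W)>2\theta\},\qquad H'=\langle H,\ r_Y\ (Y\in\mathcal N)\rangle,
\]
and let $W'$ be the $1$-neighborhood of $H'W$. We claim that $(H',W')$ is a windmill, and that the theorem holds for all $k\in H'\setminus H$.

The claim suffices. Start from $(\{1\},\{x\})$ and iterate. The sets $W$ increase and exhaust $G$. Since $d_Y(G)=\infty$, every $r_Y$ eventually lies in $H$. So every $k\in K\setminus\{1\}$ lies in $H'\setminus H$ at some stage.

To prove the claim, first let $Y\in\mathcal N$ and $Z\in\Y\setminus\{Y\}$. Since $d_Y(W)>2\theta$, some $w\in W$ has $d_Y(w,Z)>\theta$, and then $d_Z(w,Y)\le\theta$. Thus
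\begin{equation}\label{attach}
\pi_Z(Y)\text{ lies in the $\theta$-neighborhood of }\pi_Z(W).
\end{equation}

Now let $k\in H'\setminus H$, $u\in W$ and $v\in kW$. The family $\mathcal N$ is $H$-invariant, so we can write
\[
k=r_{Z_1}^{e_1}\cdots r_{Z_n}^{e_n}h,\qquad h\in H,\quad Z_i\in\mathcal N,\quad Z_i\ne Z_{i+1},\quad e_i\ne0,\quad n\ge1.
\]
Let $k_i$ be the product of the first $i$ factors. Put $W_i=k_iW$ and $Y_i=k_{i-1}Z_i=k_iZ_i$, and put $Y_0=\{u\}\subseteq W_0$ and $Y_{n+1}=\{v\}\subseteq W_n$. Consecutive $Y_i$ are distinct, and $W_i=r_{Y_i}^{e_i}W_{i-1}$. Translating (\ref{attach}) by $k_i$, we find for $0\le i\le n$ and $Z\in\Y$ that
\begin{equation}\label{attach2}
\pi_Z(Y_j)\text{ lies in the $\theta$-neighborhood of }\pi_Z(W_i)\quad\text{if }j\in\{i,i+1\},\ Y_j\ne Z.
\end{equation}

Take $Z=Y_i$, where $1\le i\le n$. The set $\pi_{Y_i}(W_{i-1})$ has diameter $d_{Z_i}(W)\le8\theta$, and $\pi_{Y_i}(W_i)$ is its translate by $e_iL$. So (\ref{attach2}) gives $d_{Y_i}(Y_{i-1},Y_{i+1})\ge L-10\theta=90\theta$. Lemma \ref{chain} applies, and part (a) gives $d_{Y_i}(u,v)\ge88\theta$. With $u=x$ and $v=kx$, this is the theorem for $k$.

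Next take any $Z$ with $r_Z\notin H'$. This property of $Z$ is $H'$-invariant, so $Z$ is none of the $Y_i$, and no $H'$-translate of $Z$ lies in $\mathcal N$. Hence $d_Z(gW)\le2\theta$ for all $g\in H'$. By (\ref{attach2}), $d_Z(Y_i,Y_{i+1})\le4\theta$ for all $i$, and Lemma \ref{chain}(b) gives $d_Z(u,v)\le6\theta$. The same bound holds when $u,v\in W$. Any two points of $H'W$ can be brought into one of these two positions by an element of $H'$, so $d_Z(H'W)\le6\theta$. By Lemma \ref{basic}(b), $d_Z(W')\le8\theta$.
\end{proof}

\section{Quotients by a small cancellation element}\label{s:quot}

Let $\gamma\colon G\to\oG=G/K$ be the quotient map, and let $\oX=\Gamma(\oG,\gamma(\A))$. Bars denote images under $\gamma$. Paths in $\oX$ lift to $X$, and the distance from $\bar x$ to $\bar y$ is
\[
\od(x,y)=\min_{k\in K}d(x,ky).
\]
Call a pair $(x,y)$ \emph{minimal} if $d(x,y)=\od(x,y)$.

Let $\|i\|\le50\theta$ denote the distance from $i$ to $L\Z$. Moving $y$ by powers of $r_Y$ shows that
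\begin{equation}\label{circle}
\od(x,y)\le d(x,Y)+\|\pi_Y(x)-\pi_Y(y)\|+d(y,Y)\qquad\text{for all }Y\in\Y.
\end{equation}
Comparing this with Lemma \ref{proj}(a), we get
\begin{equation}\label{half}
d_Y(x,y)\le51\theta\qquad\text{if $(x,y)$ is minimal.}
\end{equation}
Lemma \ref{proj}(a) also shows that
\begin{equation}\label{near}
d(x,Y)\le d(x,y)\qquad\text{if }d_Y(x,y)>\kappa.
\end{equation}

\begin{cor}\label{arc}
Let $k\in K\setminus\{1\}$. Every straight path from $x$ to $kx$ has a subpath $p$ that lies within $\kappa$ of some $Y\in\Y$ and whose ends are at least $87\theta$ apart. Any two points of $p$ are at $\od$-distance at most $51\theta$.
\end{cor}

\begin{proof}
Combine Theorem \ref{green} with Lemma \ref{proj}; the ends of $p$ are at least $88\theta-3\kappa$ apart. The last assertion follows from (\ref{circle}).
\end{proof}

\begin{lem}\label{hyp}
The map $\gamma$ is injective on $B_\A(N)$ if $2N<87\theta$, and $\oX$ is hyperbolic.
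\end{lem}

\begin{proof}
Applied to a geodesic, Corollary \ref{arc} gives $d(x,kx)\ge87\theta$ for all $k\in K\setminus\{1\}$. This proves the first statement.

For the second we check (H4). Suppose that a closed path of positive length in $\oX$ is an $L$-local geodesic. It lifts to an $L$-local geodesic from some $x$ to $kx$, where $k\in K$, and $k\ne1$ by (H1). The subpath $p$ given by Corollary \ref{arc} contains a subpath whose length is greater than $51\theta$ and at most $L$. The image of that subpath is a geodesic, contrary to the last assertion of the corollary.
\end{proof}

\begin{lem}\label{tor}
Each element of $\oG$ has a preimage of the same order.
\end{lem}

\begin{proof}
We need only consider an element of finite order $n>1$. Choose a preimage $g$ with $\ell=\ell(g)$ least possible. Then $(x,gx)$ is minimal whenever $d(x,gx)=\ell$. Since $g\notin K$, we have $gY\ne Y$ for all $Y\in\Y$. Suppose that $g^n\ne1$.

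If $\ell<100\delta$, choose $x$ with $d(x,gx)=\ell$ and apply Corollary \ref{arc} to a geodesic $[x,g^nx]$. By (H3), $g$ moves each point of this geodesic by at most $\kappa$. So $p$ lies within $2\kappa$ of both $Y$ and $gY$, contrary to Lemma \ref{basic}(c).

If $\ell\ge100\delta$, apply the corollary to the segment of an axis of $g$ from a point $x$ to $g^nx$. Let $p$ run from $u$ to $v$. Subpaths of the axis of length at most $\ell$ have minimal pairs of endpoints, but $(u,v)$ is not minimal. So $p$ is longer than $\ell$, and it contains $gu$ and $g^{-1}v$. It follows that $\ell=\od(u,gu)\le51\theta$, and that $gu$ and $v$ are within $\kappa$ of both $Y$ and $gY$. But $d(gu,v)\ge87\theta-\ell\ge36\theta$, again contrary to Lemma \ref{basic}(c).
\end{proof}

\begin{prop}\label{acyl}
The action of $\oG$ on $\oX$ is acylindrical.
\end{prop}

\begin{proof}
Fix an integer $\e\ge1$. Let $R,N_0$ be acylindricity constants of $X$ for $2\e^2+\e$, chosen so that $R$ is an integer greater than $4\e^2+2\e+L$. Let $\bar p$ be a geodesic of length $R$ in $\oX$. We show that at most $N_0+(R+1)^4$ elements $\bar g$ move both ends of $\bar p$ by at most $\e$. By (H3), applied in $\oX$, this is enough.

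Consider such an element $\bar g$. A \emph{rung} is a pair of points, one on $\bar p$ and one on $\bar g\bar p$, at distance at most $\e$, such that each is nearest to the other among the points of its own geodesic. Start from an end of $\bar p$ and its image under $\bar g$. As long as it is possible, replace one point of the pair by a point of the same geodesic strictly nearer to the other. There are at most $\e$ replacements, each moving a point by at most $2\e$. So we reach a rung after a total movement of at most $2\e^2$.

Lift $\bar p$ to a path $p$; any two points of $p$ form a minimal pair. Write the rungs obtained from the two ends as $(\bar u,\bar g\bar v)$ and $(\bar u',\bar g\bar v')$, with $u,v,u',v'\in p$. Choose preimages $g,g'$ of $\bar g$ such that $(u,gv)$ and $(u',g'v')$ are minimal. If $g=g'$, then $g$ moves both ends of $p$ by at most $2\e^2+\e$. This accounts for at most $N_0$ elements $\bar g$.

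Suppose that $g\ne g'$. Theorem \ref{green} gives $Y$ with $d_Y(gv',g'v')\ge88\theta$. Consider the four steps of the sequence
\[
gv',\quad gv,\quad u,\quad u',\quad g'v'.
\]
The first and third are \emph{long} steps, along $gp$ and $p$. The other two are \emph{short} steps, which lift the rungs. Each step is a minimal pair, so it changes $\pi_Y$ by at most $51\theta$. Call a step \emph{heavy} if it changes $\pi_Y$ by more than $4\theta$. We claim that both long steps are heavy.

If both short steps were heavy, then (\ref{near}) and (\ref{circle}) would give $\od(u,u')\le2\e+50\theta$, whereas $\od(u,u')\ge R-4\e^2$. So some short step is not heavy. Suppose that some long step is not heavy either. Then the other short step $\sigma$ and the other long step $\lambda$ each change $\pi_Y$ by at least $(88-51-8)\theta=29\theta$. The total change along the sequence has absolute value between $88\theta$ and $110\theta$, so it is within $12\theta$ of $\pm L$. Modulo $L$, the five values of $\pi_Y$ therefore form a closed cycle in which the steps other than $\sigma$ and $\lambda$, including the closing one, have total length at most $20\theta$. Hence for each end $z$ of $\sigma$ there is an end $w$ of $\lambda$ with
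\[
\|\pi_Y(z)-\pi_Y(w)\|\le20\theta.
\]
Let $q\in\{p,gp\}$ be the path carrying $\lambda$, and take for $z$ the end of $\sigma$ that lifts the point of the rung belonging to the other geodesic. By Lemma \ref{proj}(b), $q$ passes within $\kappa$ of $Y(\pi_Y(w))$. So by (\ref{circle}), the distance from $\bar z$ to $\bar q$ is at most $d(z,Y)+20\theta+\kappa$. By the definition of a rung, this distance is the length of $\sigma$, which is at least $d(z,Y)+29\theta-\kappa$ by Lemma \ref{proj}(a). This contradiction proves the claim.

Thus $Y$ and $g^{-1}Y$ both belong to $\mathcal F=\{Z\in\Y\mid d_Z(p)>4\theta\}$. By Lemma \ref{proj}, each $Z\in\mathcal F$ is within $\kappa$ of two points of $p$ that are more than $\theta$ apart. By Lemma \ref{basic}(c), these two points determine $Z$, so $|\mathcal F|\le(R+1)^2$. Finally, the pair $(g^{-1}Y,Y)$ determines $\bar g$, because the stabilizer of $Y$ lies in $K$. This accounts for at most $(R+1)^4$ elements.
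\end{proof}

The last lemma of this section will show that suitability passes to the quotient.

\begin{lem}\label{cent}
Let $b\in G$ be loxodromic, with $d_Y(\langle b\rangle)\le\theta$ for all $Y\in\Y$. Then $\bar b$ is loxodromic on $\oX$. If $(1,f)$ is minimal and $\bar f$ commutes with a non-trivial power of $\bar b$, then $f\in E^+(b)$.
\end{lem}

\begin{proof}
Let $c\in\langle b\rangle$, and choose $k\in K$ with $(1,kc)$ minimal. By (\ref{half}), $d_Y(c,kc)\le52\theta$ for all $Y$, so $k=1$ by Theorem \ref{green}. Thus $\od(1,c)=|c|$, and $\bar b$ is loxodromic.

Now choose $c\in\langle b\rangle$ such that $\bar c$ commutes with $\bar f$ and $|c|>2|f|+L$. If $cf\ne fc$, then $d_Y(cf,fc)\ge88\theta$ for some $Y$. In the sequence $cf,c,1,f,fc$, the second and fourth steps change $\pi_Y$ by at most $\theta$. The first and third change it by at most $51\theta$, and hence each by at least $35\theta$. By (\ref{near}), both $c$ and $1$ are within $|f|$ of $Y$. Then (\ref{circle}) gives $|c|=\od(1,c)\le2|f|+50\theta$, a contradiction.
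\end{proof}

\section{Small cancellation elements from suitable subgroups}\label{s:word}

Let $S$ be suitable with respect to $\A$. Fix a loxodromic element $a\in S$, and write $E=E(a)$, $E^+=E^+(a)$ and $\tau=\tau(a)$.

\begin{lem}\label{neumann}
There is $s\in S\setminus E$ with $E^+\cap sE^+s^{-1}=\{1\}$.
\end{lem}

\begin{proof}
Since $S$ is not virtually cyclic, $S\cap E$ has infinite index in $S$. For $g\notin E$, the group $E\cap gEg^{-1}$ is finite, as otherwise $a$ and $gag^{-1}$ would have a common non-trivial power.

For $f\in G\setminus\{1\}$, the centralizer $C_S(f)$ also has infinite index in $S$. If not, it contains a normal subgroup $S_0$ of finite index in $S$. The group $C_G(S_0)$ contains $f$ and is normalized by $S$. It is finite, because it lies in $E\cap gEg^{-1}$ for any $g\in S\setminus E$. This contradicts suitability.

The set $F$ of torsion elements of $E^+$ is finite, since each coset of a central infinite cyclic subgroup contains at most one of them. For $f,f'\in F\setminus\{1\}$, the set $\{s\in S\mid sfs^{-1}=f'\}$ is empty or a coset of $C_S(f)$. By Neumann's lemma \cite{Neu}, a group is never a union of finitely many cosets of subgroups of infinite index. So some $s\in S$ avoids all these sets and $S\cap E$. The group $E^+\cap sE^+s^{-1}$ is then finite, so it lies in $F\cap sFs^{-1}=\{1\}$.
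\end{proof}

\begin{prop}\label{word}
Let $s$ be as in Lemma \ref{neumann}, let $t\in G\setminus E$, and let $q=10^4$. For $n\in\N$ put $n_i=(q+i)n$ and
\[
r=a^{n_1}s\,a^{n_2}s\cdots a^{n_{q-1}}s\,a^{n_q}t.
\]
Then $\ell(r)\to\infty$ as $n\to\infty$. For large $n$, $r$ is a small cancellation element, and $d_Y(\langle b\rangle)\le\theta$ for all $Y\in\Y$ and $b\in\{a,sas^{-1}\}$.
\end{prop}

\begin{proof}
Throughout, $n$ is large. Constants and $O(1)$ terms depend only on $X,a,s,t$, and \emph{close} means at distance $O(1)$.

\smallskip
\emph{The axis.} Put $s_i=s$ for $1\le i<q$ and $s_q=t$, and extend $n_i$ and $s_i$ to $q$-periodic sequences. Define $u_i$ for $i\in\Z$ by $u_1=1$ and $u_{i+1}=u_ia^{n_i}s_i$, so that $u_{i+q}=ru_i$.

Since $s_i\notin E$, Lemma \ref{overlap} and the Morse lemma bound the Gromov products at $1$ of $s_i^{-1}a^{-k}$ and $a^l$, for all $k,l\ge0$. So an $r$-invariant broken geodesic through the points $u_i$ has bounded Gromov products at its corners, and its sides have length $n_i\tau+O(1)$. By (H2), it is a quasi-geodesic with constants independent of $n$. Hence $L=\ell(r)\to\infty$, and by the Morse lemma the broken geodesic is at Hausdorff distance $O(1)$ from an axis $P$ of $r$.

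Choose points of $P$ close to the $u_i$, equivariantly under $\langle r\rangle$, and call them \emph{corners}. They divide $P$ into consecutive segments $P_i$, called \emph{syllables}, with $P_{i+q}=rP_i$. Each $P_i$ has length at most $L$, so it is a geodesic. It therefore has length $n_i\tau+O(1)$ and stays close to $u_i,u_ia,\dots,u_ia^{n_i}$. Put $M=2qn\tau$. Then syllables have length at most $M+O(1)$, while $L\ge q^2n\tau$, so that $\theta\ge50M$.

Translates of $P$ inherit corners and syllables. Define the \emph{color} of $gP_i$ to be the coset $gu_iE$. Adjacent syllables have different colors, since $s_i\notin E$. On the other hand, by Lemma \ref{overlap}, two syllables that stay close for longer than a certain constant have the same color.

\smallskip
\emph{Overlaps.} Suppose that $\diam\pi(gP)>6M$. We show that $g\in\langle r\rangle$, which verifies Definition \ref{sc}. By Lemma \ref{proj}(b), there are segments $\alpha\subseteq P$ and $\beta\subseteq gP$ with close endpoints, where $\alpha$ has length $\lfloor6M\rfloor$. By (H1) both are shorter than $L$. So they are geodesics, and they stay close when traversed at unit speed.

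Apart from those within a constant distance of the ends, every corner on $\alpha$ is close to a corner on $\beta$. Otherwise one syllable of $gP$ would stay close to long parts of two adjacent syllables of $P$, and these would have the same color. The same holds with $\alpha$ and $\beta$ exchanged. Distinct corners of $P$ are far apart, so away from the ends the corners of $\alpha$ and $\beta$ are matched bijectively and in order.

The middle part of $\alpha$ of length $5M$ contains three consecutive syllables. Among them are $P_i$ and $P_{i+1}$ with $s_i=s$. These two are matched with adjacent syllables $gP_j$ and $gP_{j\pm1}$. Matched syllables have the same length up to $O(1)$, whereas the numbers $n_1\tau,\dots,n_q\tau$ differ pairwise by at least $n\tau$. Hence $j\equiv i$ and $j\pm1\equiv i+1\pmod q$, and the sign is $+$ because $q>2$.

After multiplying $g$ on the right by a power of $r$, we may assume that $j=i$. Then $g$ moves each of $u_i,u_{i+1},u_{i+2}$ by $O(1)$. By Lemma \ref{overlap}, both $u_i^{-1}gu_i$ and $u_{i+1}^{-1}gu_{i+1}$ lie in $E^+$. Put $w=u_ia^{n_i}$, so that $u_{i+1}=ws$. Then
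\[
w^{-1}gw\in E^+\cap sE^+s^{-1}=\{1\},
\]
and $g=1$, as required.

\smallskip
\emph{Projections of $\langle b\rangle$.} Each coset $g\langle b\rangle$ is at Hausdorff distance $O(1)$ from a coset $h\langle a\rangle$. If $\diam\pi(g\langle b\rangle)>6M$, then by Lemma \ref{proj}(b) and the Morse lemma, two adjacent syllables of $P$ stay close to $h\langle a\rangle$. By Lemma \ref{overlap} both have color $hE$, which is impossible. So $d_Y(\langle b\rangle)\le6M\le\theta$ for all $Y\in\Y$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $m=1$. Indeed, (d) allows the theorem to be applied again in the quotient, and the other conclusions are preserved under composition.

Choose $a$ and $s$ as in Section \ref{s:word}. Let $t=t_1$ if $t_1\notin E$, and $t=t_1s$ otherwise, so that $t\notin E$. Let $r$ be given by Proposition \ref{word}, with $n$ so large that $87\theta>2N$. Let $\gamma\colon G\to\oG$ be the quotient by the normal closure of $r$.

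Since $r\in St$, we have $\gamma(t)\in\gamma(S)$, which gives (c). Lemma \ref{hyp} gives (b), and Lemma \ref{tor} gives (e). By Lemma \ref{hyp} and Proposition \ref{acyl}, the graph $\oX=\Gamma(\oG,\gamma(\A))$ is hyperbolic and $\oG$ acts on it acylindrically.

Suppose that $\bar f\in\oG$ centralizes a subgroup of finite index in $\gamma(S)$, and choose a preimage $f$ with $(1,f)$ minimal. Lemma \ref{cent}, applied to $a$ and to $sas^{-1}$, gives $f\in E^+\cap sE^+s^{-1}=\{1\}$. So every subgroup of finite index in $\gamma(S)$ has trivial centralizer in $\oG$. It follows that $\gamma(S)$ normalizes no non-trivial finite subgroup of $\oG$. By Lemma \ref{cent}, $\gamma(S)$ contains the loxodromic element $\bar a$. It is therefore infinite, and it is not virtually cyclic, since an infinite cyclic subgroup centralizes itself. By Theorem \ref{class}, its action on $\oX$ is non-elementary. This proves (d), and hence (a).
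\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMNR} C. Abbott, D. Berlyne, G. Mangioni, T. Ng, A. J. Rasmussen, \emph{Random quotients preserve acylindrical and hierarchical hyperbolicity}, arXiv:2507.16677.

\bibitem{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem{BDDKPS} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel, E. Stark, \emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem{BF} M. Bestvina, K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

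\bibitem{CT} I. Choi, H. Talbott, \emph{Random quotients of hyperbolic spaces with respect to WPD actions and linear connectivity of the boundary}, arXiv:2610.21141.

\bibitem{CM} M. Clay, J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, arXiv:2005.14232.

\bibitem{CMM} M. Clay, J. Mangahas, D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, arXiv:2001.10587.

\bibitem{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Dah} F. Dahmani, \emph{The normal closure of big Dehn twists, and plate spinning with rotating families}, arXiv:1703.08968.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

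\bibitem{Del} T. Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. 83 (1996), 661--682.

\bibitem{FS} F. Fournier-Facio, B. Sun, \emph{Dimensions of finitely generated simple groups and their subgroups}, arXiv:2503.01987.

\bibitem{Gro} M. Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{Hull} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016), 1077--1119; arXiv:1308.4345.

\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Ols} A. Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem{Osi10} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39.

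\bibitem{Osi16} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\end{thebibliography}

\end{document}
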